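# Universally closest refinements for arbitrary relations, and in polylogarithmically many rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Xue proved that two distributions joined by a finite bipartite relation have a pair of refinements that minimizes all data-processing divergences at once. Chan extended this to closed relations between Polish spaces. We remove all regularity assumptions: for any relation between any measurable spaces, a universal pair exists up to an arbitrarily small pointwise factor $e^{\pm\varepsilon}$. This factor cannot be dropped in general, and on standard Borel spaces we determine exactly when it can. For finite relations with polynomially bounded weight ratios, we show that proportional response finds such a pair in $O(\varepsilon^{-2}\log^3 n)$ rounds. The previous bound was polynomial in $n$. The same analysis bounds the error of every price in every linear Fisher market.

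## 1. Introduction

### 1.1 The problem

An *instance* consists of measurable spaces $\Omega,X,Y$, measurable maps $x:\Omega\to X$ and $y:\Omega\to Y$, and probability measures $\mu$ on $X$ and $\nu$ on $Y$. The main example is a relation $\Omega\subseteq X\times Y$ with its two projections. The *marginals* of a measure $\pi$ on $\Omega$ are $x_\#\pi$ and $y_\#\pi$, and $|\pi|$ is its mass.

A *refinement pair* is a pair $(\alpha,\beta)$ of probability measures on $\Omega$ with $x_\#\alpha=\mu$ and $y_\#\beta=\nu$. Our only standing assumption is that some refinement pair $(\alpha^0,\beta^0)$ exists.

Write $(P,Q)\preceq(P',Q')$ if one Markov kernel maps $P'$ to $P$ and $Q'$ to $Q$. A *data-processing divergence* is a function $D$ for which this implies $D(P\|Q)\le D(P'\|Q')$. This is the definition in [CM, C]. The paper [CX] states it for deterministic maps, but its proof uses the kernel version.

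Examples are the $f$-divergences $D_f(P\|Q)=\int p\,f(q/p)$, where $f:(0,\infty)\to\mathbb R$ is convex and the usual limiting conventions apply where a density vanishes. They include the hockey-stick divergences
$$H_\gamma(P\|Q)=|(Q-\gamma P)_+|=1-|Q\wedge\gamma P|,\qquad\gamma>0.$$

**Definition.** A refinement pair $(\alpha,\beta)$ is *$\varepsilon$-universal* if there is a probability measure $\hat\beta$ with $e^{-\varepsilon}\hat\beta\le\beta\le e^{\varepsilon}\hat\beta$ such that
$$D(\alpha\|\hat\beta)\le D(\alpha'\|\beta')$$
for every data-processing divergence $D$ and every refinement pair $(\alpha',\beta')$.

The $0$-universal pairs are the universally closest pairs of [CX]. An $\varepsilon$-universal pair is within an additive $\varepsilon$ of optimal for the Rényi divergences of all orders in $(0,\infty]$ at once, including KL and max-divergence.

### 1.2 Previous results

**Existence.** The main theorem of Chan and Xue [CX, Theorem 1.2] gives a $0$-universal pair for finite relations. Chan and Ma [CM] generalized it to a supermodular and a submodular function on a finite set. The most general result for relations is due to Chan [C]. It gives a $0$-universal pair when $X,Y$ are Polish and $\Omega$ is closed, and it exhibits an obstruction when closedness fails.

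These results are closely related to the least favourable pairs of Huber and Strassen [HS], which also require a continuity hypothesis.

**Computation.** Chan and Xue compute the pair centrally with an almost-linear-time flow algorithm. They also analyse the distributed proportional response process, building on [Z, BDX]. Their bound for multiplicative error $\varepsilon$ is
$$16\,n\ln(n\bar n)\,/\,(\bar u\,\varepsilon^2)$$
rounds, where $n,\bar n$ are the sizes of the two sides and $\bar u\le1$ is a ratio of weights [CX, Section 7].

The process is Sinkhorn's algorithm on a matrix that need not be scalable. Wang [W1, W2] gives rates $\tilde O(1/t)$ for that algorithm with instance-dependent constants. He [H] gives a linear rate for scalable matrices in terms of a spectral gap. I know of no earlier polylogarithmic bound for the coordinatewise multiplicative error of this process on general instances.

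### 1.3 New results

Section 3.1 associates with each instance two functions $\varphi:X\to[0,1]$ and $\psi:Y\to[0,1]$, which form its fractional vertex cover of least $L^2$ norm. Put
$$P_*=\varphi_\#\mu,\qquad Q_*=(1-\psi)_\#\nu .$$

**Theorem 1 (existence).** The following hold for every instance.

**(a)** Every refinement pair satisfies $(P_*,Q_*)\preceq(\alpha,\beta)$. The infimum of every $f$-divergence over refinement pairs equals $D_f(P_*\|Q_*)$.

**(b)** For every $\varepsilon>0$ there is an $\varepsilon$-universal pair $(\alpha,\beta)$. It can be chosen so that, for all $\gamma>0$ and all refinement pairs $(\alpha',\beta')$,
$$H_{e^\varepsilon\gamma}(\alpha\|\beta)\le H_\gamma(\alpha'\|\beta'),\qquad H_{e^\varepsilon\gamma}(\beta\|\alpha)\le H_\gamma(\beta'\|\alpha').\tag{1}$$

**(c)** If $\Omega$ is standard Borel, a $0$-universal pair exists if and only if some measure on $\Omega$ has marginals $\varphi\mu$ and $\psi\nu$.

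**(d)** A $0$-universal pair exists if $X,Y$ are Polish and $\Omega\subseteq X\times Y$ is a Borel relation in which every $x\in X$ has a closed set of neighbours. None exists for the open relation $x<y$ on $(0,1)$ with Lebesgue measure.

In the language of differential obliviousness, (1) says that one pair witnesses $(\varepsilon_0+\varepsilon,\delta)$-closeness whenever any pair witnesses $(\varepsilon_0,\delta)$-closeness. This holds for all $(\varepsilon_0,\delta)$ at once and with no loss in $\delta$, so it covers $\delta=0$.

Part (d) contains the existence theorems of [CX] and [C]. It also covers every Borel relation in which $Y$ is countable, or in which each $x$ has finitely many neighbours.

For the second result, let $\Omega\subseteq X\times Y$ be finite, with no isolated vertices and with all weights at least $w>0$. Fix numbers $d_y$ with $\deg(y)\le d_y\le\Delta$. *Proportional response* starts from $\beta_0(x,y)=\nu(y)/d_y$ on $\Omega$ and iterates
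$$\alpha_t(x,y)=\frac{\mu(x)\beta_t(x,y)}{\sum_{y'}\beta_t(x,y')},\qquad \beta_{t+1}(x,y)=\frac{\nu(y)\alpha_t(x,y)}{\sum_{x'}\alpha_t(x',y)} .$$
The two denominators are the *payloads* of $x$ and of $y$. The initialization in [CX] is $d_y=\Delta=|X|$. Throughout, $\ell=\max(1,\ln\Delta)$.

**Theorem 2 (computation).** Let $0<\varepsilon\le1$ and
$$t\ge 225\,\ell^2\big(\ell+2\ln(1/w)\big)/\varepsilon^2 .$$
Then $(\alpha_t,\beta_t)$ is $\varepsilon$-universal. Every payload is within a factor $e^{\pm\varepsilon}$ on $X$, and $e^{\pm3\varepsilon}$ on $Y$, of its value in the density decomposition of [CX].

A round uses $O(|\Omega|)$ exact arithmetic operations, and only neighbours communicate. We do not improve the centralized running time for the exact pair.

Theorem 2 follows from Theorem 4, which treats all linear Fisher markets. Proposition 6 shows that the exponent in $\varepsilon^{-2}$ is optimal for this process among bounds polylogarithmic in the size of the instance.

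## 2. From total variation to pointwise error

Duality produces measures whose marginals are nearly correct in total variation. That does not suffice here, because an arbitrarily small unmatched mass can make KL divergence infinite. The following lemma closes this gap and takes the place of compactness.

**Lemma 3.** Let $\mu',\nu'$ be finite measures on $X,Y$. Suppose the marginals of finite measures $\pi_1,\pi_2,\dots$ on $\Omega$ converge to $\mu',\nu'$ in total variation. Then for every $\eta>0$ there is a measure $\pi$ on $\Omega$ with
$$(1-\eta)\mu'\le x_\#\pi\le(1+\eta)\mu',\qquad(1-\eta)\nu'\le y_\#\pi\le(1+\eta)\nu'.$$

The proof glues the $\pi_k$ together with a slowly varying partition of unity. The majorant $W$ below comes from Rubio de Francia's iteration in the theory of weights.

*Proof.* Multiply $\pi_k$ by the density of $\mu'\wedge x_\#\pi_k$ with respect to $x_\#\pi_k$, evaluated at $x$. Then do the same for $y$. The mass removed tends to zero, so we may assume that the marginals are at most $\mu'$ and $\nu'$.

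Let $\lambda$ be the measure on $X\sqcup Y$ equal to $\mu'$ on $X$ and to $\nu'$ on $Y$. The marginals of $\pi_k$ have $\lambda$-density $1-d_k$, where $0\le d_k\le1$ and $\|d_k\|_1\to0$.

*Partition of unity.* Put $b_1=0$ and $b_{k+1}=b_k+4^{k+2}/\eta$. Let $\chi_k:[0,\infty)\to[0,1]$ be piecewise linear with these nodes, equal to $1$ at $b_k$ and to $0$ at the other nodes. Then $\sum_k\chi_k=1$. Each $\chi_k$ vanishes beyond $b_{k+1}$ and is $\eta4^{-k-1}$-Lipschitz.

Put $M_k=2e^{b_{k+1}}/\eta$. These numbers do not depend on the measures, so after passing to a subsequence and relabelling we may assume $\sum_kM_k\|d_k\|_1<\infty$.

*Majorant.* For $V\in L^1(\lambda)$, define $T_kV$ on $X$ as the density of $x_\#(V(y)\pi_k)$, and on $Y$ as the density of $y_\#(V(x)\pi_k)$. Each $T_k$ is a positive contraction of $L^1(\lambda)$. Hence $S=\sum_{k\ge1}2^{-k-1}T_k$ has norm at most $1/2$, and
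$$W=\sum_{r\ge0}S^r\Big(1+\sum_kM_kd_k\Big)$$
is integrable. Since $W=1+\sum_kM_kd_k+SW$, almost everywhere
$$1\le W<\infty,\qquad d_k\le W/M_k,\qquad T_kW\le2^{k+1}W.\tag{2}$$

*Gluing.* On $\Omega$ define
$$h=\max\{\ln W(x),\ln W(y)\},\qquad\pi=\sum_k\chi_k(h)\,\pi_k .$$
We have $0\le h-\ln W(x)\le W(y)/W(x)$. So for measurable $A\subseteq X$, by (2),
$$\Big|\int_{\{x\in A\}}\chi_k(h)\,d\pi_k-\int_A\chi_k(\ln W)(1-d_k)\,d\mu'\Big|
\le\eta4^{-k-1}\int_A\frac{T_kW}{W}\,d\mu'\le\eta2^{-k-1}\mu'(A).$$
Wherever $\chi_k(\ln W)\ne0$, we have $d_k\le e^{b_{k+1}}/M_k=\eta/2$. Therefore $\sum_k\chi_k(\ln W)(1-d_k)$ lies in $[1-\eta/2,1]$.

Summing over $k$ gives $|\pi(x\in A)-\mu'(A)|\le\eta\mu'(A)$. The argument for $Y$ is the same. ∎

## 3. Proof of Theorem 1

### 3.1 The cover of least norm

The construction is in the spirit of Fujishige's minimum-norm base [F].

Call a finite measure $\pi$ on $\Omega$ *admissible* if its marginals have bounded densities with respect to $\mu$ and $\nu$. Let $\partial\pi\in L^2(\mu)\oplus L^2(\nu)$ be the pair of densities, so that
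$$\langle\partial\pi,(a,b)\rangle=\int\big(a(x)+b(y)\big)\,d\pi .$$
The vectors $\partial\pi$ form a convex cone $C$. Say that a property holds *quasi-everywhere* (q.e.) if it holds almost everywhere for every admissible measure. Restrictions of admissible measures are admissible, so the dual cone is
$$C^*=\{(a,b):a(x)+b(y)\ge0\text{ q.e.}\}.$$

A *cover* is an element of the closed convex set $(1,0)+C^*$, that is, a pair with $a(x)+b(y)\ge1$ q.e. Let $\mathbf u=(\varphi,\psi)$ be the unique cover of least norm. Truncating both functions to $[0,1]$ preserves covers, so we may take $0\le\varphi,\psi\le1$.

If $\mathbf v\in C^*$, then $\mathbf u+s\mathbf v$ is a cover for all $s\ge0$, so $\langle\mathbf u,\mathbf v\rangle\ge0$. By the bipolar theorem, $\mathbf u\in\overline C$. **Fix admissible measures $\pi_n$ with $\partial\pi_n\to\mathbf u$.** Their marginals converge to $\varphi\mu,\psi\nu$ in total variation.

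The vector $(1,0)+s(\mathbf u-(1,0))$ is a cover for all $s\ge0$, and its norm is least at $s=1$. Hence $\langle\mathbf u,\mathbf u-(1,0)\rangle=0$. It follows that
$$\|\mathbf u\|^2=m:=\int\varphi\,d\mu,\qquad\int\big(\varphi(x)+\psi(y)-1\big)\,d\pi_n\to0.\tag{3}$$
The last integrand is nonnegative q.e. So for every Lipschitz function $g$ on $[0,1]$,
$$\int g(\varphi)\varphi\,d\mu-\int g(1-\psi)\psi\,d\nu=\lim_n\int\big[g(\varphi(x))-g(1-\psi(y))\big]\,d\pi_n=0 .$$
Equivalently,
$$z\,P_*(dz)=(1-z)\,Q_*(dz).\tag{4}$$
In particular, $P_*\{1\}=Q_*\{0\}=0$.

### 3.2 The lower bound in (a)

We use Blackwell's theorem for dichotomies [B]: for pairs of probability measures on standard Borel spaces, if $H_\gamma(P\|Q)\le H_\gamma(P'\|Q')$ for all $\gamma>0$, then $(P,Q)\preceq(P',Q')$. The pair $(P',Q')$ may live on any measurable space, because mapping it to $[0,1]$ by $dQ'/d(P'+Q')$ preserves every $H_\gamma$.

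Let $(\alpha,\beta)$ be a refinement pair, let $\gamma>0$, and put $c=\gamma/(1+\gamma)$. The measure $\beta\wedge\gamma\alpha$ is admissible, so it is carried by $\{1-\psi(y)\le\varphi(x)\}$. On that set, either $\varphi(x)>c$ or $1-\psi(y)\le c$. Thus
$$|\beta\wedge\gamma\alpha|\le\gamma P_*((c,1])+Q_*([0,c])=|Q_*\wedge\gamma P_*|,$$
where the equality follows from (4). So $H_\gamma(P_*\|Q_*)\le H_\gamma(\alpha\|\beta)$ for all $\gamma$, and $(P_*,Q_*)\preceq(\alpha,\beta)$.

### 3.3 Part (b) and the rest of (a)

*Singular parts.* Let $\alpha_-$ be the restriction of $\alpha^0$ to $\{\varphi(x)=0\}$, and $\beta_+$ the restriction of $\beta^0$ to $\{\psi(y)=0\}$. Their masses are $P_*\{0\}$ and $Q_*\{1\}$. The measure $\alpha_-\wedge\beta_+$ is admissible and carried by $\{\varphi(x)+\psi(y)=0\}$, so it is zero. Thus $\alpha_-\perp\beta_+$.

*Bands.* Take an increasing sequence $(c_i)_{i\in\mathbb Z}$ in $(0,1)$ with limits $0$ and $1$, and numbers $\eta_i>0$. They will be specified below. Put $r_i=c_i/(1-c_i)$, $I_i=[c_i,c_{i+1})$, and
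$$X_i=\{\varphi\in I_i\},\qquad Y_i=\{1-\psi\in I_i\},\qquad\Omega_i=\{x\in X_i,\ y\in Y_i\}.$$
By (4), $P_*(I_i)$ and $Q_*(I_i)$ vanish together. We discard the bands where they do.

For $c\in(0,1)$, the set $\{1-\psi(y)\ge c\}$ is contained q.e. in $\{\varphi(x)\ge c\}$. By (4), their $\pi_n$-masses have the same limit. Hence the symmetric difference of $\{x\in X_i\}$ and $\{y\in Y_i\}$ has $\pi_n$-mass tending to zero. So the marginals of $\pi_n|_{\Omega_i}$ converge in total variation to $\varphi\mu|_{X_i}$ and $\psi\nu|_{Y_i}$.

Apply Lemma 3 on $\Omega_i$. It gives a measure $\pi^i$ on $\Omega_i$ with marginals $F_i\mu$ and $G_i\nu$, where $F_i/\varphi$ on $X_i$ and $G_i/\psi$ on $Y_i$ lie in $[e^{-\eta_i},e^{\eta_i}]$. Define
$$\alpha_i=\frac{\pi^i}{F_i(x)},\quad\beta_i=\frac{\pi^i}{G_i(y)},\qquad\alpha=\alpha_-+\sum_i\alpha_i,\quad\beta=\beta_++\sum_i\beta_i .$$
Then $x_\#\alpha_i=\mu|_{X_i}$ and $y_\#\beta_i=\nu|_{Y_i}$. Since $P_*\{1\}=Q_*\{0\}=0$, the pair $(\alpha,\beta)$ is a refinement pair. The sets $\Omega_i$ are disjoint and are null for $\alpha_-$ and $\beta_+$. On $\Omega_i$,
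$$\frac{d\beta_i}{d\alpha_i}=\frac{F_i(x)}{G_i(y)}\in J_i:=[e^{-2\eta_i}r_i,\ e^{2\eta_i}r_{i+1}].\tag{5}$$

*The comparison measure.* Let $\lambda_i=|\beta_i|/|\alpha_i|=Q_*(I_i)/P_*(I_i)$. This number also lies in $J_i$. Put
$$\hat\beta=\beta_++\sum_i\lambda_i\alpha_i .$$
Consider the kernel that sends $z\in I_i$ to $\alpha_i/|\alpha_i|$, sends $0$ to $\alpha_-/|\alpha_-|$, and sends $1$ to $\beta_+/|\beta_+|$. Where a mass is zero, its value is arbitrary. It maps $P_*$ to $\alpha$ and $Q_*$ to $\hat\beta$. By Section 3.2, every refinement pair $(\alpha',\beta')$ therefore satisfies
$$(\alpha,\hat\beta)\preceq(P_*,Q_*)\preceq(\alpha',\beta').\tag{6}$$

*Proof of (b).* Choose $r_i=e^{i\varepsilon/2}$ and $\eta_i=\varepsilon/8$. The endpoints of $J_i$ then have ratio $e^\varepsilon$. By (5), $e^{-\varepsilon}\hat\beta\le\beta\le e^\varepsilon\hat\beta$, and by (6) the pair is $\varepsilon$-universal.

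For (1), write
$$H_{e^\varepsilon\gamma}(\alpha\|\beta)=|\beta_+|+\sum_i|(\beta_i-e^\varepsilon\gamma\alpha_i)_+|.$$
If the $i$-th term is nonzero, then $J_i$ contains a point above $e^\varepsilon\gamma$, so all of $J_i$ lies above $\gamma$. Then $\beta_i\ge\gamma\alpha_i$, and the term is at most $|\beta_i|-\gamma|\alpha_i|=(\lambda_i-\gamma)|\alpha_i|$. Hence $H_{e^\varepsilon\gamma}(\alpha\|\beta)\le H_\gamma(\alpha\|\hat\beta)$.

The same argument with reciprocal ratios gives $H_{e^\varepsilon\gamma}(\beta\|\alpha)\le H_\gamma(\hat\beta\|\alpha)$. Now (6) gives (1).

*The infimum in (a).* A convex $f$ is uniformly continuous on compact subsets of $(0,\infty)$. So we can choose the $c_i$ and $\eta_i$ such that $f$ oscillates by at most $\varepsilon$ on each $J_i$. The pairs $(\alpha,\beta)$ and $(\alpha,\hat\beta)$ have the same singular parts. By (5) and (6),
$$D_f(\alpha\|\beta)\le D_f(\alpha\|\hat\beta)+\varepsilon\le D_f(P_*\|Q_*)+\varepsilon .$$
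With Section 3.2, this proves (a).

### 3.4 Part (c)

Suppose $\partial\pi=\mathbf u$. As in (3), $\int(\varphi(x)+\psi(y)-1)\,d\pi=0$, so $\varphi(x)=1-\psi(y)\in(0,1)$ holds $\pi$-a.e. Define the refinement pair
$$\alpha=\alpha_-+\pi/\varphi(x),\qquad\beta=\beta_++\pi/\psi(y).$$
The image of $\pi$ under $\varphi(x)$ is the measure in (4). Since $\Omega$ is standard Borel, there is a kernel sending $z\in(0,1)$ to the conditional law of $\pi$ given $\varphi(x)=z$. Extend it to $0$ and $1$ as above. It maps $(P_*,Q_*)$ to $(\alpha,\beta)$, so this pair is $0$-universal by (a).

Conversely, let $(\alpha,\beta)$ be $0$-universal. Put $T=d\beta/d(\alpha+\beta)$ and $\pi=T\alpha=(1-T)\beta$. For the convex function $f(r)=-r/(1+r)$,
$$D_f(\alpha\|\beta)=-|\pi|,\qquad D_f(P_*\|Q_*)=-\int z\,dP_*=-m .$$
So $|\pi|=m$ by (a).

The measure $\pi$ is admissible, with $\partial\pi=(\mathbb E_\alpha[T\mid x],\ \mathbb E_\beta[1-T\mid y])$. By Jensen's inequality,
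$$\|\partial\pi\|^2\le\int T^2d\alpha+\int(1-T)^2d\beta=|\pi|=m .$$
Since $\mathbf u$ is a cover, $\langle\partial\pi,\mathbf u\rangle\ge m$. With (3), this gives $\|\partial\pi-\mathbf u\|^2\le m-2m+m=0$.

### 3.5 Part (d)

The Kunugui–Novikov theorem [K, Theorem 28.7] says that a Borel subset of $X\times Y$ whose section at every $x$ is open has the form $\bigcup_{n\in\mathbb N}B_n\times V_n$, with $B_n$ Borel and $V_n$ open. Apply it to the complement of $\Omega$. Give $X$ a finer Polish topology with the same Borel sets in which every $B_n$ is open [K, Section 13.A]. Then $\Omega$ is closed.

The marginals of the $\pi_n$ converge in total variation, so the $\pi_n$ are tight and have bounded mass. By Prokhorov's theorem they have a weak limit point. It is carried by the closed set $\Omega$ and has marginals $\varphi\mu,\psi\nu$. Now apply (c).

For the negative statement we use the classical counterexample to Strassen's coupling theorem for non-closed relations. Let $\Omega=\{x<y\}\subset(0,1)^2$. Push Lebesgue measure on $(0,1-1/n)$ forward by $s\mapsto(s,s+1/n)$. These measures are admissible, and their densities tend to $(1,1)$ in $L^2$. So every cover has $\int a+\int b\ge1$, which forces $\mathbf u=(\frac12,\frac12)$.

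A measure $\pi$ with these marginal densities would have $\int(y-x)\,d\pi=0$, which is impossible on $\Omega$. By (c), no $0$-universal pair exists. ∎

## 4. Proportional response

### 4.1 Linear Fisher markets

A *linear Fisher market* has finitely many buyers $i$ and goods $j$, budgets $B_i>0$ with sum $1$, and utilities $u_{ij}\ge0$. Write $i\sim j$ if $u_{ij}>0$, and assume that no buyer or good is isolated. Bids, and sums over pairs, are restricted to $i\sim j$.

An equilibrium exists [EG]. It consists of prices $p^*_j>0$ and bids $b^*_{ij}\ge0$ with $\sum_jb^*_{ij}=B_i$ and $\sum_ib^*_{ij}=p^*_j$, such that
$$b^*_{ij}>0\ \Longrightarrow\ u_{ij}/p^*_j=a_i:=\max_{j'}u_{ij'}/p^*_{j'} .$$
The equilibrium utility of buyer $i$ is $B_ia_i$.

Proportional response starts from $b_0(ij)=B_i/d_i$, where $\deg(i)\le d_i\le\Delta$, and iterates
$$p_t(j)=\sum_ib_t(ij),\qquad U_t(i)=\sum_j\frac{u_{ij}b_t(ij)}{p_t(j)},\qquad b_{t+1}(ij)=\frac{B_i}{U_t(i)}\cdot\frac{u_{ij}b_t(ij)}{p_t(j)} .$$

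**Theorem 4.** Let $\Lambda\ge\ell$ and $t\ge64\Lambda$, and put $\delta=15\,\ell\sqrt{\Lambda/t}$. Every good $j$ with $\ell+\ln(1/p_j^*)\le\Lambda$ satisfies
$$|\ln(p_t(j)/p^*_j)|\le\delta .$$
If all goods $j\sim i$ meet this condition, then $|\ln(U_t(i)/(B_ia_i))|\le3\delta$.

The proof compares the current price with the geometric mean of all earlier prices, and then compares that mean with $p^*$. The first step is analogous to the Li–Yau and Aronson–Bénilan estimates for diffusion equations.

Put $v_t(j)=1/\prod_{s=0}^{t-1}p_s(j)$. By induction, for $t\ge1$,
$$b_t(ij)=B_iP^i_t(j),\qquad P_t^i(j)=u_{ij}^t\,v_t(j)/Z_t(i),\tag{7}$$
where $Z_t(i)$ normalizes $P_t^i$ to a probability vector. Also $\sum_jp_t(j)=1$ for $t\ge1$, and $\sum_jp_0(j)\le1$.

We will repeatedly use that a probability vector $P$ on at most $\Delta$ points satisfies
$$\sum_jP(j)^{1-a}\le\Delta^a\qquad(0\le a\le1).\tag{8}$$

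### 4.2 Current prices and past prices

Define $g_t=p_t^{\,t}\,v_t$ and $\Phi_t(\lambda)=\sum_jp_t(j)\,g_t(j)^\lambda$.

**Lemma 5.** For integers $t\ge k\ge\ell$, we have $\Phi_t(\pm1/k)\le\exp(\ell+2\ell^2t/k^2)$.

*Proof. One step.* Let $t\ge1$. For a buyer $i$, write $P=P^i_t$ and $R=P^i_{t+1}$. Since $p_t=v_t/v_{t+1}$,
$$g_{t+1}=g_t\,(p_{t+1}/p_t)^{t+1},\qquad g_t(j)=\frac{v_t(j)^{t+1}}{v_{t+1}(j)^t}=c_i\,\frac{P(j)^{t+1}}{R(j)^t}\quad(j\sim i).\tag{9}$$
The last equality follows from (7). The utilities cancel, and $c_i=Z_t(i)^{t+1}/Z_{t+1}(i)^t$ does not depend on $j$.

Put $s=1+\lambda(t+1)$ and assume $s\notin(0,1)$, so that $r\mapsto r^s$ is convex. The ratio $p_{t+1}(j)/p_t(j)$ is the average over buyers of $R(j)/P(j)$, with weights $b_t(ij)/p_t(j)$. Jensen's inequality and (9) give
$$\Phi_{t+1}(\lambda)=\sum_jp_t\,g_t^\lambda\Big(\frac{p_{t+1}}{p_t}\Big)^s\le\sum_iB_i\sum_jP\,g_t^\lambda\Big(\frac RP\Big)^s=\sum_iB_ic_i^\lambda\sum_jR^{1+\lambda}.$$
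Also by (9),
$$\Phi_t(\lambda)=\sum_iB_ic_i^\lambda\sum_jP^sR^{-\lambda t}.$$

Write $M_i(a)=\sum_jR^{1+a}=\mathbb E_R[R^a]$ and $N_i=M_i(-\frac1{t+1})$. Then $Q=R^{t/(t+1)}/N_i$ is a probability vector, and $\sum_jP^sQ^{1-s}\ge1$ by Jensen's inequality. This says that $\sum_jP^sR^{-\lambda t}\ge N_i^{-\lambda(t+1)}$. Therefore
$$\Phi_{t+1}(\lambda)\le\Phi_t(\lambda)\cdot\max_i\,M_i(\lambda)\,N_i^{\lambda(t+1)}.\tag{10}$$

*Up to time $k$.* Let $\theta=1/k$. By the inequality of arithmetic and geometric means,
$$\Phi_k(-\theta)=\sum_j\Big(\prod_{r=0}^{k-1}p_r(j)\Big)^{1/k}\le1 .$$
Since $p_1(j)\le\sum_{i\sim j}B_i\le\Delta p_0(j)$, we have $\Phi_1(\theta)\le\Delta^\theta$. For $\lambda=\theta$, the factor in (10) is at most $\Delta^\theta$, by (8) and because $M_i(\theta)\le1$. Thus $\Phi_k(\theta)\le\Delta\le e^\ell$.

*After time $k$.* Let $t\ge k$. Then $\theta(t+1)\ge1$, so (10) applies to both $\lambda=\theta$ and $\lambda=-\theta$. Jensen's inequality gives
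$$N_i^{\theta(t+1)}\le M_i(-\theta),\qquad N_i^{-\theta(t+1)}\le\exp(\theta\,\mathbb E_R\ln R)\le M_i(\theta).$$
For either sign, the factor in (10) is therefore at most $\max_iM_i(\theta)M_i(-\theta)$.

Now $M_i(a)M_i(-a)=\mathbb E\cosh(aG)$, where $G$ is the difference of two independent copies of $\ln R(j)$ with $j$ drawn from $R$. At $a=1/\ell$ this is at most $\Delta^{1/\ell}\le e$, by (8). The power series of $\cosh$ shows that $\cosh(cr)-1\le c^2(\cosh r-1)$ for $0\le c\le1$. Taking $c=\theta\ell$ gives
$$M_i(\theta)M_i(-\theta)\le1+(e-1)\theta^2\ell^2\le e^{2\theta^2\ell^2}.$$
Multiplying these factors proves the lemma. ∎

### 4.3 Proof of Theorem 4

Put $k=\lceil\ell\sqrt{t/\Lambda}\,\rceil$ and $q=t/k$. From $t\ge64\Lambda$ and $1\le\ell\le\Lambda$ we get
$$8\ell\le k\le\tfrac98\,\ell\sqrt{t/\Lambda},\qquad4\le q\le t .$$
Write $p=p_t$, $P^i=P^i_t$, and
$$\sigma=v_t^{-1/t},\qquad\xi=p/\sigma,\qquad\zeta=\sigma/p^*.$$
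Let $\mathbb E$ denote the average over goods with weights $p$. Since $g_t=\xi^t$, Lemma 5 says that
$$\mathbb E\,\xi^{\pm q}\le A:=\exp(\ell+2\ell^2t/k^2).\tag{11}$$

*Comparison with the equilibrium.* Let $m_i=\min_{j\sim i}\sigma_j/u_{ij}$. By (7), $P^i(j)=(u_{ij}/\sigma_j)^t/Z_t(i)$ and $Z_t(i)\ge m_i^{-t}$. So $\sigma_j/u_{ij}\le m_iP^i(j)^{-1/t}$. By (8), and then by Jensen's inequality, for $0<r\le t$,
$$\sum_jP^i(j)\Big(\frac{\sigma_j}{u_{ij}}\Big)^r\le\Delta^{r/t}m_i^r,\qquad\sum_jP^i(j)\Big(\frac{\sigma_j}{u_{ij}}\Big)^{-r}\ge\Delta^{-r/t}m_i^{-r}.\tag{12}$$

The equilibrium conditions give $\zeta_j\le a_i\sigma_j/u_{ij}$ for all $j\sim i$, and $\zeta_j\ge a_im_i$ when $b^*_{ij}>0$. Put $\Gamma=\Delta^{1/k}$. Then (12) with $r=q$ yields
$$\mathbb E\,\zeta^q\le\Gamma\sum_iB_i(a_im_i)^q\le\Gamma\sum_jp_j^*\zeta_j^q,$$
$$\Gamma\,\mathbb E\,\zeta^{-q}\ge\sum_iB_i(a_im_i)^{-q}\ge\sum_jp_j^*\zeta_j^{-q}.$$

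Substitute $p^*=p/(\xi\zeta)$, and use Hölder's inequality and (11):
$$\mathbb E\,\zeta^q\le\Gamma\,\mathbb E[\zeta^{q-1}\xi^{-1}]\le\Gamma\,(\mathbb E\,\zeta^q)^{1-1/q}A^{1/q},$$
$$\mathbb E\,\zeta^{-q}\le\big(\mathbb E[\zeta^{-q-1}\xi^{-1}]\big)^{\frac q{q+1}}(\mathbb E\,\xi^q)^{\frac1{q+1}}\le(\Gamma\,\mathbb E\,\zeta^{-q})^{\frac q{q+1}}A^{\frac1{q+1}}.$$
Hence $\mathbb E\,\zeta^{\pm q}\le\Gamma^qA$. By the Cauchy–Schwarz inequality,
$$\sum_jp_j^*\Big(\frac{p_j}{p_j^*}\Big)^{1\pm q/2}=\mathbb E\,(\xi\zeta)^{\pm q/2}\le\Gamma^{q/2}A\le\exp\big(\ell+\tfrac52\ell^2t/k^2\big).$$

*Prices.* Keep only the term of a good with $\ell+\ln(1/p_j^*)\le\Lambda$. Since $q/2-1\ge q/4$,
$$\Big|\ln\frac{p_j}{p_j^*}\Big|\le\frac4q\Big(\Lambda+\frac{5\ell^2t}{2k^2}\Big)=\frac{4k\Lambda}t+\frac{10\ell^2}k\le14.5\,\ell\sqrt{\Lambda/t}\le\delta.\tag{13}$$

*Utilities.* For such a good, (11) gives $p_j\xi_j^{\pm q}\le A$, and we know $p_j\ge e^{-\delta}p_j^*$. Using (13) and $q\ge4$,
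$$|\ln\xi_j|\le(\Lambda+2\ell^2t/k^2+\delta)/q\le\delta/2,\qquad\text{so}\qquad|\ln\zeta_j|\le3\delta/2 .$$
Now $U_t(i)/B_i=\sum_jP^i(j)\,u_{ij}/p_j$. This is at most $e^\delta a_i$. By (12) with $r=1$, it is at least
$$e^{-\delta/2}\Delta^{-1/t}/m_i\ \ge\ e^{-2\delta}\Delta^{-1/t}a_i\ \ge\ e^{-3\delta}a_i .\qquad∎$$

### 4.4 Proof of Theorem 2

Take $Y$ as the buyers, with budgets $\nu$, and $X$ as the goods, with $u_{yx}=\mu(x)$ for $(x,y)\in\Omega$. Then $b_t=\beta_t$, and the payloads are $p_t$ on $X$ and $U_t$ on $Y$.

The equilibrium condition on $b^*$ is the local maximin condition of [CX]. By [CX, Sections 3 and 5.2], $b^*$ and its proportional response $\alpha^*$ form a $0$-universal pair $(\alpha^*,b^*)$, whose payloads are those of the density decomposition.

No buyer's utility exceeds $\sum_x\mu(x)=1$. So for $(x,y)\in\Omega$,
$$\nu(y)\mu(x)/p_x^*\le\nu(y)a_y\le1,$$
and hence $p_x^*\ge w^2$. Theorem 4 with $\Lambda=\ell+2\ln(1/w)$ has $\delta\le\varepsilon$ and gives the payload bounds.

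Put $\hat\beta(x,y)=\beta_t(x,y)\,p^*_x/p_t(x)$. This is a probability measure within a factor $e^{\pm\varepsilon}$ of $\beta_t$. The kernel $x\mapsto\alpha_t(\cdot\mid x)$ and the projection to $X$ show that
$$(\alpha_t,\hat\beta)\preceq(\mu,p^*)\preceq(\alpha^*,b^*).$$
So $(\alpha_t,\beta_t)$ is $\varepsilon$-universal. ∎

### 4.5 The exponent is optimal

Consider a path with $n\ge2$ buyers of budget $1/n$ and $n$ goods. Buyer $i<n$ has utility $1$ for goods $i$ and $i+1$, and buyer $n$ has utility $1$ for good $n$ only. Up to scaling the utilities, this is a refinement instance with uniform weights, and $p_j^*=1/n$. Take $d_i=\deg(i)$ and put $E_t=\max_j|\ln(np_t(j))|$.

**Proposition 6.** There are no $a>1/2$ and $K=(\log n)^{O(1)}$ such that $E_t\le Kt^{-a}$ for all large $n$ and all $t\ge K$.

*Proof.* Each price at time $t+1$ is a weighted average of weighted harmonic means of prices at time $t$. So $E_t\le E_0=\ln2$.

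Suppose $E_t\le1/(4n)$. For $i<n$, goods $1,\dots,i$ receive exactly the budgets of buyers $1,\dots,i$, less the bid $b_t(i,i+1)$. Hence
$$b_t(i,i+1)=\frac in-\sum_{j\le i}p_t(j)\le E_t\le\frac1{4n}.$$
By (7), $v_t(i)\ge3v_t(i+1)$ for every $i<n$. Therefore
$$(n-1)\ln3\le\ln\frac{v_t(1)}{v_t(n)}\le2\sum_{s<t}E_s .$$

Assume the claimed bound holds, without loss of generality with $a<1$ and $K\ge1$. Then the last display applies at $t=\lceil(4nK)^{1/a}\rceil$. Its right side is $O(K+Kt^{1-a})=n^{(1-a)/a}(\log n)^{O(1)}=o(n)$, a contradiction. ∎

## References

- **[B]** D. Blackwell, Equivalent comparisons of experiments, *Ann. Math. Statist.* 24 (1953).
- **[BDX]** B. Birnbaum, N. Devanur, L. Xiao, Distributed algorithms via gradient descent for Fisher markets, *EC* 2011.
- **[C]** T-H. H. Chan, Universal closest refinement on measurable bipartite relations, arXiv:2604.10274.
- **[CM]** T-H. H. Chan, S. Ma, Density decomposition in dual-modular optimization: markets, fairness, and contracts, arXiv:2505.19499.
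- **[CX]** T-H. H. Chan, Q. Xue, Symmetric splendor: unraveling universally closest refinements and Fisher market equilibrium through density-friendly decomposition, arXiv:2406.17964.
- **[EG]** E. Eisenberg, D. Gale, Consensus of subjective probabilities: the pari-mutuel method, *Ann. Math. Statist.* 30 (1959).
- **[F]** S. Fujishige, Lexicographically optimal base of a polymatroid with respect to a weight vector, *Math. Oper. Res.* 5 (1980).
- **[H]** K. He, Global Sinkhorn convergence and spectral stability of matrix scaling, arXiv:2611.08963.
- **[HS]** P. J. Huber, V. Strassen, Minimax tests and the Neyman–Pearson lemma for capacities, *Ann. Statist.* 1 (1973).
- **[K]** A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- **[W1]** G. Wang, Sharp $O(1/k)$ convergence rate for the Sinkhorn algorithm via a local analysis, arXiv:2606.28973.
- **[W2]** G. Wang, Effective dynamics of the Sinkhorn algorithm in the regime of low entropy regularization, arXiv:2607.00665.
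- **[Z]** L. Zhang, Proportional response dynamics in the Fisher market, *Theoret. Comput. Sci.* 412 (2011).
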